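# Optimally stable quantum soft likelihood function based on the ordered weighted average operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft likelihood functions combine evidence without letting one small value decide the outcome. Zhan, He and Xiao extended them to complex amplitudes by sorting the amplitudes by modulus. Their function is ambiguous at ties and discontinuous there. This article constructs a quantum soft likelihood function, and a quantum ordered weighted average (OWA) operator, that are defined and Lipschitz continuous on all inputs. For a chosen resolution $0<\delta\le 1/4$, they equal the earlier ones unless two amplitudes of different phase have moduli within a factor $1-\delta$. In particular, they reproduce the classical theory exactly. Every stabilized partial product has Lipschitz constant $1/\delta$ in the sum norm, and no extension has a smaller one. For every weight vector, the constant of the likelihood function in the maximum norm is within a factor 9 of the optimum. Smoothing the ranking by the moduli alone cannot achieve these guarantees. A polynomial-time algorithm is given.

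## 1 Introduction

Combining uncertain evidence is a basic task in decision making and information fusion. The likelihood function does this by multiplying probabilities, so a single small factor overrides all the others. Yager, Elmore and Petry [1] replaced the product by an OWA [2] of the products of the $k$ largest probabilities. This soft likelihood function has been extended to power OWA weights [3], Z-numbers [4] and intuitionistic fuzzy judgments [5].

Quantum and complex evidence theories [6, 7] attach a phase to each piece of evidence, so that sources can interfere. Zhan, He and Xiao [8] defined an OWA operator and a soft likelihood function for such data, and showed that their operator becomes the classical one when all phases vanish. Their work is the starting point of this article. Sorting complex numbers by modulus, however, is discontinuous, and an arbitrarily small error in the data can move their likelihood across most of the unit disc.

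Related difficulties are known elsewhere. Induced OWA operators average tied arguments [9], which removes the ambiguity but leaves the jump. Dym, Lawrence and Siegel [10] prove that continuous canonical orderings often do not exist, and restore continuity by weighted averaging. Rankings of real scores can be smoothed by random perturbation [11], by Lipschitz lotteries [12], or by the soft-max functions of Epasto, Mahdian, Mirrokni and Zampetakis [13]. The last work is the closest quantitative one. It shows that a soft-max on $n$ scores with error $\delta$ has Lipschitz constant at least of order $(\log n)/\delta$ from the maximum norm to the sum norm, and that this order is attained. One could also apply McShane's extension theorem [14] to real and imaginary parts. That needs a Lipschitz bound to start from, may lose a factor $\sqrt2$, and supplies no efficient algorithm.

This article determines how stable a function can be if it keeps the values of [8] away from near-ties. The optimal constant is found exactly for each partial product. For arbitrary weights, its leading term in $1/\delta$ is found in both the sum norm and the maximum norm. A single explicit construction attains these bounds. It lets the phases take part in resolving near-ties. Rules that use only the moduli lose a factor $2k/(k+1)$ on the $k$-th product in the sum norm, and their constants grow at least logarithmically with the number of sources in the maximum norm. To the author's knowledge, no stability bound was previously available for a complex soft likelihood function.

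Section 2 recalls the definitions. Section 3 gives the construction, the proofs and the algorithm. Section 4 works through the example of [8], and Section 5 concludes.

## 2 Preliminaries

### 2.1 Ordered weighted average operator

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. A weight vector $w$ has $w_k\ge0$ and $\sum_k w_k=1$. For $r\in[0,1]^n$, sorted as $r_{(1)}\ge\dots\ge r_{(n)}$, the OWA operator is $\sum_k w_kr_{(k)}$. The usual weights for a degree of optimism $\alpha\in(0,1)$ are

$$w_k=\Big(\frac kn\Big)^{(1-\alpha)/\alpha}-\Big(\frac{k-1}n\Big)^{(1-\alpha)/\alpha}.\tag{1}$$

The results below hold for arbitrary weights. Put

$$W=1-w_n,\qquad \kappa=\sum_{k=1}^n k\,w_k .$$

### 2.2 Classical soft likelihood function

The soft likelihood function of [1] is

$$Y_w(r)=\sum_{k=1}^n w_kT_k,\qquad T_k=r_{(1)}\cdots r_{(k)}.\tag{2}$$

The choice $w_n=1$ gives the original likelihood function.

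### 2.3 Quantum soft likelihood function

As in [8], each source supplies a number $z_j$ in the closed unit disc $\mathbb D$, called here an amplitude. Its modulus is $r_j=|z_j|$, and its phase is $u_j=z_j/r_j$ when $z_j\ne0$. Let $z_{(1)},\dots,z_{(n)}$ list the amplitudes by nonincreasing modulus. The operator and the likelihood function of [8] are

$$\mathrm{QOWA}_w(z)=\sum_k w_kz_{(k)},\qquad Q_w(z)=\sum_k w_kP_k(z),\qquad P_k(z)=z_{(1)}\cdots z_{(k)}.\tag{3}$$

For $G:\mathbb D^n\to\mathbb C$, let $\mathrm{Lip}_1G$ and $\mathrm{Lip}_\infty G$ be its Lipschitz constants for the norms $\|h\|_1=\sum_j|h_j|$ and $\|h\|_\infty=\max_j|h_j|$. The sum of the $k$ largest $|h_j|$ is denoted by $\|h\|_{(k)}$.

## 3 Stable quantum ordered weighted average operator

### 3.1 Limitations of the existing function

Take $z=(-1,1,\dots,1)$. Listing $-1$ first gives $Q_w=-1$, and listing it last gives $Q_w=-1+2W$. These values are the limits of $Q_w$ at the unambiguous inputs

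$$(-1,1-\varepsilon,\dots,1-\varepsilon)\quad\text{and}\quad(-1+\varepsilon,1,\dots,1)\tag{4}$$

as $\varepsilon\downarrow0$. So $Q_w$ has a jump of size $2W$ that no tie-breaking rule removes. For $\alpha=1/2$ the jump is $2-2/n$, although $|Q_w|\le1$.

A continuous function must therefore differ from $Q_w$ near such inputs. Fix a resolution $0<\delta\le1/4$ and put $\eta=1-\delta$.

**Definition 1.** Two nonzero amplitudes $z_j,z_l$ *conflict* if $u_j\ne u_l$ and $\min(r_j,r_l)>\eta\max(r_j,r_l)$. The set of inputs without conflicts is $\mathcal R_\delta$.

On $\mathcal R_\delta$, amplitudes of equal modulus are equal, so (3) is unambiguous. The set contains all classical inputs $[0,1]^n$. The problem is to extend (3) from $\mathcal R_\delta$ to $\mathbb D^n$ with the smallest Lipschitz constant.

### 3.2 The proposed operator and likelihood function

Both objects are built from one operation. Its data are a *budget* $T>0$ and finitely many *candidates* $a$ with *costs* $\sigma_a\ge0$, at least one of which is zero. A candidate is *active* if $\sigma_a<T$. Each active candidate has a phase $e^{i\phi_a}$.

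For $0<s\le T$, let $2\beta(s)$ be the length of a shortest closed arc of the unit circle containing

$$U(s)=\{e^{i\phi_a}:\sigma_a<s\}.$$

When $\beta(s)<1/2$, this arc is unique, and $v(s)$ denotes its midpoint on the circle.

**Definition 2.** The *consensus* of the data is

$$C=\int_0^B v(s)\,ds,\qquad B=\max_{0<s\le T}\ s\,\big(1-4\beta(s)^2\big)_+ .\tag{5}$$

Here $x_+=\max(x,0)$. The maximum exists because $\beta$ is a nondecreasing, left-continuous step function. If $B>0$, it is attained at some $s\ge B$ with $\beta(s)<1/2$, so $v$ is defined on $(0,B]$. Clearly $|C|\le B\le T$. If all active candidates have the same phase $u$, then $C=Tu$.

Two familiar devices appear in (5). Integration over thresholds comes from the Choquet integral [15], and $B$ is a Shilkret integral [16].

For $S\subseteq[n]$, put $m_S=\min_{j\in S}r_j$ and $M_S=\max_{j\notin S}r_j$, with $M_{[n]}=0$.

**Definition 3.** The *stable order statistic* $O_k(z)$ is the consensus with budget $T=r_{(k)}$ and candidates $j\in[n]$. Candidate $j$ has phase $u_j$ and cost

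$$\sigma_j=|r_j-r_{(k)}|/\delta .\tag{6}$$

The *stable product* $F_k(z)$ is the consensus with budget $T=T_k$ whose candidates are the $k$-element sets $S\subseteq[n]$. Candidate $S$ has phase $u_S=\prod_{j\in S}u_j$ and cost

$$\sigma_S=\frac{T}{\delta}\Big(1-\frac{m_S}{\max(m_S,M_S)}\Big).\tag{7}$$

Either quantity is $0$ if its budget is $0$. The proposed operator and likelihood function are

$$\mathrm{SOWA}_w(z)=\sum_k w_kO_k(z),\qquad L_w(z)=\sum_k w_kF_k(z).\tag{8}$$

The denominator in (7) is at least $r_{(k)}$. Indeed, if $M_S<r_{(k)}$, then $S$ consists of the $k$ largest moduli and $m_S=r_{(k)}$. It follows from (6) and (7) that

$$r_j>\eta\,r_{(k)}\ge\eta T\quad\text{for every index $j$ occurring in an active candidate.}\tag{9}$$

In particular, all the required phases exist. The sets of cost zero are those with $m_S\ge M_S$, which are the possible choices of the $k$ largest amplitudes. Also $F_n(z)=z_1\cdots z_n$.

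For example, $F_1(1,e^{i\theta})=(1-\theta^2)_+\,e^{i\theta/2}$ for $|\theta|\le\pi$. Tied amplitudes with close phases are merged, and those with distant phases cancel.

### 3.3 Compatibility

**Theorem 1.**

1. $F_k$ and $O_k$ are symmetric in the sources. For $\lambda\in\mathbb D$, $F_k(\lambda z)=\lambda^kF_k(z)$ and $O_k(\lambda z)=\lambda O_k(z)$. Moreover, $|L_w(z)|\le Y_w(r)$.
2. On $\mathcal R_\delta$, $L_w=Q_w$ and $\mathrm{SOWA}_w=\mathrm{QOWA}_w$. In particular, $L_w=Y_w$ on $[0,1]^n$.
3. If $P_k(z)$ does not depend on how ties are broken, then $F_k(z)=P_k(z)$ for all sufficiently small $\delta$.
4. If all phases lie in an arc of length $\omega$, then for every $\delta$ and every way of breaking ties,
$$|F_k(z)-P_k(z)|\le\tfrac32\min(k,n-k)\,\omega\,T_k .$$

*Proof.* A zero budget is trivial, so let $T>0$. Fix a set $S_0$ of cost zero, and break ties so that $P_k=T_ku_{S_0}$.

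(1) The definitions do not use the labels of the sources. Scaling the budget and all costs scales $C$, and rotating all phases rotates $C$. The inequality follows from $|F_k|\le T_k$.

(2) Let $S$ be active, $j\in S\setminus S_0$ and $l\in S_0\setminus S$. Then $r_l\ge r_j\ge m_S>\eta M_S\ge\eta r_l$. There is no conflict, so $u_j=u_l$. Hence $u_S=u_{S_0}$ for all active $S$, and $F_k=P_k$. For $O_k$, an active $j$ has $|r_j-r_{(k)}|<\delta r_{(k)}$. The smaller of these two moduli then exceeds $\eta$ times the larger, so $z_j$ has the phase of $z_{(k)}$.

(3) For small $\delta$, only sets of cost zero are active. By hypothesis they share one phase.

(4) Two $k$-sets differ by at most $\min(k,n-k)$ exchanges, so $b:=\beta(T)\le\min(k,n-k)\,\omega/2$. Since $u_{S_0}\in U(s)$ for all $s$, we have $|v(s)-u_{S_0}|\le\min(b,1/2)$ on $(0,B]$. Thus

$$|F_k-P_k|\le T-B+B\min(b,1/2).$$

If $b\ge1/2$, this is at most $T\le2bT$. If $b<1/2$, then $T-B\le4b^2T\le2bT$, and the bound is at most $3bT$. ∎

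### 3.4 Stability

**Lemma 1.** Suppose that the budget $T>0$ and the costs vary continuously, and that each phase is continuous wherever its candidate is active. Then $C$ is continuous.

*Proof.* Let $f(s)=(1-4\beta(s)^2)_+$ on $(0,T]$ and $f(s)=0$ for $s>T$. Take a convergent sequence of data, indexed by $\nu$, and let $E$ be the finite set formed by the limiting costs and budget. For $s<T$ outside $E$, the set of candidates of cost below $s$ is eventually constant, and their phases converge. Hence $f_\nu(s)\to f(s)$ for all $s\notin E$, and $v_\nu(s)\to v(s)$ if also $f(s)>0$.

The functions $f$ and $f_\nu$ are nonincreasing with values in $[0,1]$. On a finite grid of mesh $\varepsilon$ in $(0,T+1]$ that avoids $E$, the maximum of $sf(s)$ is therefore within $\varepsilon$ of $B$. The same holds for $B_\nu$ when $\nu$ is large. So $B_\nu\to B$, and dominated convergence gives $C_\nu\to C$. ∎

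Call a function on $[0,1]$ *piecewise analytic* if $[0,1]$ is a finite union of closed intervals, on each of which the function is the restriction of a real-analytic function on a neighbourhood. A dot denotes the derivative. The next lemma is the main estimate.

**Lemma 2.** Let $T>0$, $\sigma_a$ and $\phi_a$ be piecewise analytic in $t\in[0,1]$. Put

$$X=\max\Big\{|\dot T|,\ \max_{a\text{ active}}|\dot\sigma_a|\Big\},\qquad Z=T\max_{a\text{ active}}|\dot\phi_a|.$$

For all but finitely many $t$, the consensus is differentiable and the following hold.

(a) $|\dot C|\le X+4Z$.

(b) If the $\dot\phi_a$ of the active candidates are all nonnegative or all nonpositive, then $|\dot C|\le\sqrt{X^2+9Z^2}$.

*Proof.* Evaluating (5) takes finitely many comparisons between piecewise analytic functions. Two analytic functions on a compact interval either coincide or meet finitely often. After finitely many points are removed, we may therefore work on an interval where every comparison has a fixed outcome.

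Let $0=s_0<s_1<\dots<s_N=T$ be the distinct values among the active costs and the budget. On $(s_{j-1},s_j]$, write $\beta(s)=\beta_j$ and $v(s)=v_j=e^{i\mu_j}$, where the latter is defined. Up to constant multiples of $2\pi$, the endpoints $\mu_j\pm\beta_j$ are arguments of fixed active candidates. Hence

$$T|\dot\mu_j|\le Z,\qquad T|\dot\beta_j|\le Z,\qquad\text{and in case (b),}\quad T|\dot\beta_j|\le Z/2 .\tag{10}$$

If $B=0$ on the interval, there is nothing to prove. Otherwise there are fixed indices $l\le m$ with

$$B=s_m(1-4b^2),\qquad b:=\beta_m<\tfrac12,\qquad s_{l-1}<B\le s_l .$$

Summation by parts gives $C=Bv_l+\sum_{j=1}^{l-1}s_j(v_j-v_{j+1})$. Thus $\dot C=D_1+D_2$, where

$$D_1=(1-4b^2)\,\dot s_m v_l+\sum_{j=1}^{l-1}\dot s_j(v_j-v_{j+1}),$$

$$D_2=-8b\,s_m\dot\beta_m\,v_l+i\sum_{j=1}^{l}\big(\min(s_j,B)-s_{j-1}\big)\dot\mu_jv_j .$$

The lengths in the last sum add up to $B$.

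Fix $t$, and rotate the plane so that $v_l=1$ at that instant. The first $m$ arcs are nested, because the sets $U(s)$ increase and lie in an arc shorter than $1$. So the angle between $v_j$ and $v_{j+1}$ is at most $\beta_{j+1}-\beta_j$. The path along the circle from $v_l$ through $v_{l-1},\dots,v_1$ therefore has length at most $b$.

After this path has covered length $\xi$, its argument is at most $\xi$ in absolute value. Its real part then changes at rate at most $\xi$, and its imaginary part at rate at most $1$. Consequently,

$$\sum_{j<l}|\mathrm{Re}(v_j-v_{j+1})|\le\frac{b^2}2,\qquad\sum_{j<l}|\mathrm{Im}(v_j-v_{j+1})|\le b,\qquad|\mathrm{Im}\,v_j|\le b\quad(j\le l).$$

It follows that

$$|\mathrm{Re}\,D_1|\le\big(1-\tfrac72b^2\big)X,\qquad|\mathrm{Im}\,D_1|\le bX.\tag{11}$$

Put $x=b^2\in[0,1/4]$ and

$$A=\begin{pmatrix}1-\frac72x&\frac53b\\[2pt] b&\frac13\end{pmatrix},\qquad\text{so that}\qquad I-A^{\mathsf T}A=\begin{pmatrix}\frac{x(24-49x)}4&-\frac{b(12-35x)}6\\[3pt]-\frac{b(12-35x)}6&\frac{8-25x}9\end{pmatrix}.$$

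The second matrix has nonnegative diagonal entries and determinant $x(48-152x)/36\ge0$. Hence $A$ is a contraction of the Euclidean plane.

For (a), the first column of $A$ has length at most $1$, so (11) gives $|D_1|\le X$. By (10) and $B\le(1-4b^2)T$,

$$|D_2|\le(8b+1-4b^2)Z\le4Z .$$

For (b), (10) gives $|\mathrm{Re}\,D_2|\le4bZ+bZ$ and $|\mathrm{Im}\,D_2|\le Z$. Together with (11), this bounds the vector $(|\mathrm{Re}\,\dot C|,|\mathrm{Im}\,\dot C|)^{\mathsf T}$ entrywise by $A\,(X,3Z)^{\mathsf T}$. Since $A$ is a contraction, (b) follows. ∎

**Theorem 2.** For all $z,z'\in\mathbb D^n$ and $k\in[n]$, with $h=z'-z$,

$$|F_k(z')-F_k(z)|\le\min\Big\{\frac{\|h\|_1}\delta,\ \frac{\|h\|_{(2)}}\delta+7\|h\|_{(k)}\Big\},\tag{12}$$

$$|O_k(z')-O_k(z)|\le\min\Big\{\frac{\|h\|_1}\delta,\ \frac{\|h\|_{(2)}}\delta+6\|h\|_\infty\Big\}.\tag{13}$$

*Proof.* Both functions are continuous. Where the budget is positive, this follows from Lemma 1 and (9). Where it vanishes, it follows from $|C|\le T$. By a small perturbation, we may therefore assume that no coordinate of $z+th$ vanishes for $t\in[0,1]$. The moduli $r_j$ and continuous arguments $\theta_j$ are then analytic in $t$, and

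$$\dot r_j^{\,2}+r_j^2\dot\theta_j^{\,2}=|h_j|^2 .\tag{14}$$

Lemma 2 applies, so it suffices to bound $|\dot C|$ and integrate. Work on an interval where the order of the moduli is fixed, and relabel so that $r_1\ge\dots\ge r_n$.

Consider $F_k$. The set $[k]$ has cost zero. For any other $S$, let $p\le k$ be the least index outside $S$ and $q>k$ the greatest index in $S$. Then

$$\sigma_S=\frac{r_p-r_q}{\delta}\prod_{j\le k,\ j\ne p}r_j .\tag{15}$$

The partial derivatives of (15) in $r_p$ and $r_q$ have absolute value at most $1/\delta$. If $S$ is active, its partial derivative in any other $r_j$ with $j\le k$ is $\sigma_S/r_j\le T/r_j\le1$. The partial derivatives of $T=r_1\cdots r_k$ are also at most $1$. By (9), every index in an active set satisfies

$$T|\dot\theta_j|\le r_j|\dot\theta_j|/\eta .\tag{16}$$

Hence $X\le\|h\|_{(2)}/\delta+\|h\|_{(k)}$ and $Z\le\frac43\|h\|_{(k)}$. Lemma 2(a) gives the second bound in (12), because $1+16/3<7$.

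Now suppose that only coordinate $j$ moves. Every $\dot\phi_S$ equals $0$ or $\dot\theta_j$, so Lemma 2(b) applies. Here $X\le|\dot r_j|/\delta$. Since $\delta\le1/4$ means $3/\eta\le1/\delta$, (16) gives $3Z\le r_j|\dot\theta_j|/\delta$. By (14), $|\dot C|\le|h_j|/\delta$. Changing the coordinates one at a time proves the first bound in (12).

For $O_k$, the budget is $r_k$ and the costs are $\pm(r_j-r_k)/\delta$. So $X\le\|h\|_{(2)}/\delta$ and $Z\le\frac43\|h\|_\infty$. The estimates for a single moving coordinate are unchanged. This proves (13). ∎

### 3.5 Optimality

Let $\Lambda_1(w)$ and $\Lambda_\infty(w)$ be the infima of $\mathrm{Lip}_1G$ and $\mathrm{Lip}_\infty G$ over all functions $G:\mathbb D^n\to\mathbb C$ that equal $Q_w$ on $\mathcal R_\delta$. No symmetry or other structure is required of $G$.

**Theorem 3.** Let $n\ge2$ and $0<\delta\le1/4$.

1. For $k<n$, the least value of $\mathrm{Lip}_1$ among extensions of $P_k$ from $\mathcal R_\delta$ is exactly $1/\delta$, and $F_k$ attains it. The same holds for $z_{(k)}$ and $O_k$.
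2. For every weight vector,
$$\frac W\delta+w_n-(\kappa-1)\le\Lambda_1(w)\le\mathrm{Lip}_1L_w\le\frac W\delta+w_n .$$
3. For every weight vector,
$$\max\Big\{\kappa,\ \frac{2W}\delta-(\kappa-1)\Big\}\le\Lambda_\infty(w)\le\mathrm{Lip}_\infty L_w\le\frac{2W}\delta+7\kappa\le9\,\Lambda_\infty(w).$$

In particular, for fixed $w$ with $w_n<1$, the ratio of the constant of $L_w$ to the optimal constant tends to $1$ in both norms as $\delta\to0$.

*Proof.* The upper bounds follow from Theorems 1 and 2, together with $|F_n(z')-F_n(z)|\le\|z'-z\|_1$.

For the lower bound in (1), take the two inputs

$$(\underbrace{1,\dots,1}_{k-1},\eta,-\eta^2,0,\dots,0),\qquad(\underbrace{1,\dots,1}_{k-1},\eta^2,-\eta,0,\dots,0).$$

They lie in $\mathcal R_\delta$, and their distance in the sum norm is $2\eta\delta$. Both $P_k$ and $z_{(k)}$ equal $\eta$ at the first and $-\eta$ at the second.

For (2) and (3), take the following points of $\mathcal R_\delta$:

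$$z=(-1,\eta,\dots,\eta),\qquad z'=(-\eta^2,\eta,\dots,\eta),\qquad z''=(-\eta,1,\dots,1).$$

We have $\|z'-z\|_1=\delta(1+\eta)$ and $\|z''-z\|_\infty=\delta$. Using $\eta^{k-1}\ge1-(k-1)\delta$,

$$\frac{Q_w(z')-Q_w(z)}{\delta(1+\eta)}=\frac1\delta\sum_{k<n}w_k\eta^{k-1}+w_n\eta^{n-1}\ge\frac W\delta+w_n-(\kappa-1),$$

$$Q_w(z'')-Q_w(z)=\sum_{k<n}w_k(1+\eta^{k-1})+w_n(\eta^{n-1}-\eta)\ge2W-\delta(\kappa-1).$$

Next, $Q_w(t,\dots,t)=\sum_kw_kt^k$ has derivative $\kappa$ at $t=1$, so $\Lambda_\infty\ge\kappa$. These bounds give $2W/\delta\le\Lambda_\infty+\kappa\le2\Lambda_\infty$, and the factor $9$ follows. ∎

### 3.6 Comparison with smoothed rankings

Call $G$ a *mixing rule* of order $k$ if

$$G(z)=\sum_{|S|=k}c_S(r)\prod_{j\in S}z_j ,\tag{17}$$

where the $c_S$ are arbitrary complex functions of the moduli. This class contains every average of $P_k$ over a random ranking whose law depends only on the moduli, even after rescaling by a function of the moduli. It thus covers tie averaging and the selection rules of [11–13] applied to the moduli. Call the rule *local* if $c_S(r)=0$ whenever $0<m_S\le\eta M_S$.

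**Theorem 4.** Let $k<n$ and $J=\lfloor\log_4(2(n-k+1)/3)\rfloor$. Every mixing rule that equals $P_k$ on $\mathcal R_\delta$ satisfies

$$\mathrm{Lip}_1G\ge\frac{2k}{(k+1)\delta},\qquad\mathrm{Lip}_\infty G\ge\frac{2J}3 .$$

If the rule is local, then $\mathrm{Lip}_\infty G\ge2J/(3\delta)$.

By contrast, $\mathrm{Lip}_1F_k=1/\delta$ and $\mathrm{Lip}_\infty F_k\le2/\delta+7k$ for all $n>k$. The logarithmic bound is an analogue of the one in [13], with complex coefficients allowed. Its proof interlaces two staircases, a device familiar from Kalton's work [17].

*Proof.* Let $r$ consist of $k+1$ ones followed by zeros, and let $c_j$ be the coefficient of $[k+1]\setminus\{j\}$. Since $G(r)=\sum_jc_j=1$, some $j$ has $\mathrm{Re}\,c_j\le1/(k+1)$. Replacing coordinate $j$ by $-1$ gives the value $2c_j-1$. Replacing it by $-\eta$ gives a point of $\mathcal R_\delta$ with value $1$. These two inputs are at distance $\delta$, which proves the first bound.

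For the other bounds, assume $J\ge1$. For $y\in(\eta\mathbb D)^{n-k+1}$, let $H(y)$ be the average, over all permutations of $y$, of

$$\frac1{2\pi}\int_0^{2\pi}G(e^{i\theta},\dots,e^{i\theta},y)\,e^{-i(k-1)\theta}\,d\theta .$$

The integral retains exactly the sets containing $[k-1]$. So $H(y)=\sum_jd_j(|y|)\,y_j$, where $|y|$ is the vector of moduli and coordinates of equal modulus have equal coefficients. Also $\mathrm{Lip}_\infty H\le\mathrm{Lip}_\infty G$. For nonnegative $y$, the argument of $G$ lies in $\mathcal R_\delta$, so $H(y)=\max_jy_j$.

Choose disjoint groups of coordinates numbered $g=0,\dots,2J-1$. Group $0$ has three coordinates, with signs $+,+,-$. Group $g\ge1$ has $3\cdot2^{g-1}$ coordinates, all with sign $(-1)^g$. This uses $3\cdot2^{2J-1}\le n-k+1$ coordinates, and the rest are set to zero.

Put $\varepsilon=1$ in general and $\varepsilon=\delta$ for a local rule. Define $y$ and $y'$ with these signs and with respective moduli

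$$\eta\big(1-\varepsilon\lceil g/2\rceil/J\big)\qquad\text{and}\qquad\eta\big(1-\varepsilon\lfloor g/2\rfloor/J\big)$$

on group $g$. Then $\|y-y'\|_\infty=\eta\varepsilon/J$.

The last group contributes nothing to $H(y)$ or $H(|y|)$. Its modulus is zero if $\varepsilon=1$, and its coefficients vanish by locality if $\varepsilon=\delta$. Every other block of equal nonzero modulus in $y$ has mean sign $1/3$. In $y'$, every such block has mean sign $-1/3$. Therefore

$$H(y)=\tfrac13H(|y|)=\eta/3,\qquad H(y')=-\tfrac13H(|y'|)=-\eta/3 ,$$

and $\mathrm{Lip}_\infty H\ge2J/(3\varepsilon)$. ∎

### 3.7 Algorithm

The definition of $F_k$ involves $\binom nk$ candidates, but they need not be listed. Sort the amplitudes by modulus, and suppose $k<n$ and $T=T_k>0$. For nonzero $z_j$, put $\theta_j=\mathrm{Arg}(u_j/u_k)\in(-\pi,\pi]$, and let $\psi_S=\sum_{j\in S}\theta_j$. For $p\le k<q$, put

$$\sigma_{pq}=\frac T\delta\Big(1-\frac{r_q}{r_p}\Big),\qquad\mathcal S_{pq}=\{S:\ [p-1]\subseteq S\subseteq[q],\ |S|=k\}.$$

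**Algorithm 1** (stable quantum soft likelihood function).

*Input:* $z$, $w$ and $\delta$. *Output:* $L_w(z)$.

1. Sort the amplitudes. Set $F_n=z_1\cdots z_n$, and set $F_k=0$ whenever $T_k=0$. Perform steps 2 and 3 for each remaining $k$.
2. For each pair with $\sigma_{pq}<T$, find the least and greatest $\psi_S$ on $\mathcal S_{pq}$. These come from the $k-p+1$ smallest and largest of $\theta_p,\dots,\theta_q$.
3. Scan the pairs by increasing cost. Let $\psi^-(s)$ and $\psi^+(s)$ be the extremes over $[k]$ and the families with $\sigma_{pq}<s$. While $\psi^+-\psi^-<1$, set $\beta=(\psi^+-\psi^-)/2$ and $v=u_k^{\,k}e^{i(\psi^++\psi^-)/2}$. Discard larger $s$, and obtain $F_k$ from (5).
4. Return $\sum_kw_kF_k$.

**Theorem 5.** Algorithm 1 computes $L_w(z)$ with $O(n^3\log n)$ comparisons, arithmetic operations and evaluations of elementary functions.

*Proof.* Every set in $\mathcal S_{pq}$ has cost at most $\sigma_{pq}$. By (15), every $S\ne[k]$ belongs to a family with $\sigma_{pq}=\sigma_S$. So the sets of cost below $s$ are exactly $[k]$ and the members of the families with $\sigma_{pq}<s$.

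Since $u_S=u_k^{\,k}e^{i\psi_S}$, step 3 gives the correct arc when $\psi^+-\psi^-<1$. It remains to show that $\beta(s)<1/2$ implies $\psi^+-\psi^-<1$, so that only irrelevant $s$ are discarded.

Let $\beta(s)<1/2$ and $\sigma_{pq}<s$. For each $j\ne k$ with $p\le j\le q$, two members of $\mathcal S_{pq}$ differ by exchanging $j$ and $k$. Hence $|\theta_j|<1$, and any exchange within the family changes $\psi_S$ by less than $2$.

Every member is reached from $[k]$ by such exchanges. If $|\psi_S-\psi_{[k]}|<1$, then after one exchange the difference is below $3<\pi$. It therefore equals the distance along the circle, which is below $1$. By induction, $|\psi_S-\psi_{[k]}|<1$ for all sets of cost below $s$. Thus $\psi^+-\psi^-<2<\pi$, and the same reasoning gives $\psi^+-\psi^-<1$.

For fixed $k$ and $p$, two heaps maintain the sums of step 2 at cost $O(\log n)$ per inserted angle. Step 3 sorts $O(n^2)$ costs. Each $k$ therefore takes $O(n^2\log n)$ operations. ∎

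## 4 The computation of the stable quantum soft likelihood function

The example of [8] has five sources:

$$z=(0.3-0.7i,\ \ 0.4-0.9i,\ \ 0.5+0.3i,\ \ 0.6+0.8i,\ \ 0.2+0.5i).$$

The order is $z_4,z_2,z_1,z_3,z_5$, with squared moduli $1,\ 0.97,\ 0.58,\ 0.34,\ 0.29$. For $\delta\le0.015$ there is no conflict, so $L_w=Q_w$ for all weights. Below, $\delta=0.05$, and only $z_4$ and $z_2$ conflict. All values follow by direct substitution.

### 4.1 Step 1: Find the stable products

For $k=1$, the budget is $1$. The active sets are $\{4\}$, with cost $0$, and $\{2\}$, with cost $20(1-\sqrt{0.97})\approx0.3023$. Their phases are more than $\pi/2$ apart, so $B$ equals the second cost and

$$F_1\approx0.3023\,(0.6+0.8i).$$

For $k\ge2$, only one set is active and $F_k=P_k$:

$$F_2=0.96-0.22i,\qquad F_3=0.134-0.738i,$$

$$F_4=0.2884-0.3288i,\qquad F_5=0.22208+0.07844i .$$

### 4.2 Step 2: Choose the weights

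Use the weights (1). Since $L_w-Q_w=w_1(F_1-P_1)$, the change depends only on $w_1=5^{-(1-\alpha)/\alpha}$.

### 4.3 Step 3: Form the weighted sum

| $\alpha$ | $w_1$ | $Q_w$ | $L_w$ |
|---|---|---|---|
| 0.2 | 0.0016 | $0.250-0.127i$ | $0.249-0.127i$ |
| 0.5 | 0.2 | $0.441-0.082i$ | $0.357-0.193i$ |
| 0.8 | 0.6687 | $0.565+0.427i$ | $0.285+0.054i$ |

*Table 1. The likelihood of [8] and the stable likelihood at $\delta=0.05$.*

### 4.4 Analysis

This example lies close to a discontinuity of $Q_w$. When the modulus of $z_4$ is reduced by about $1.5\%$, the sources $z_4$ and $z_2$ change places. The first product then jumps by $(1.94+0.96\sqrt{0.97})^{1/2}\approx1.70$. At $\alpha=0.8$, the likelihood jumps by more than $1.13$, which exceeds its own modulus. Along the same path, $L_w$ changes by at most $20$ times the change in $z_4$.

The distinction matters when amplitudes are measured. Suppose that the real and imaginary parts of each $z_j$ are estimated from $N$ independent $\pm1$ outcomes with those means, as in a Hadamard test. Project each estimate onto $\mathbb D$ to obtain $\hat z$. Hoeffding's inequality [18] bounds the probability of an error above $t$ in one real estimate by $2e^{-Nt^2/2}$. A union bound and Theorem 3 then give, with probability at least $1-\gamma$,

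$$|L_w(\hat z)-L_w(z)|\le2\Big(\frac{2W}\delta+7\kappa\Big)\sqrt{\frac{\ln(4n/\gamma)}N}.\tag{18}$$

This holds for every $z$. No comparable guarantee exists for $Q_w$ when $W>0$. For fixed $N$, the outcome distributions of the two inputs (4) approach each other in total variation as $\varepsilon\to0$, while the difference of their likelihoods tends to $2W$. Hence, for any $c<W$, no estimator has error at most $c$ with probability $2/3$ on all unambiguous inputs.

## 5 Conclusion

The proposed quantum soft likelihood function keeps all classical values and all values of [8] on inputs without conflicts. It is defined everywhere, symmetric in the sources, and computable in polynomial time. Its partial products and the associated order statistics of rank $k<n$ have the smallest possible Lipschitz constant in the sum norm. For arbitrary weights, the likelihood function is optimal to leading order in $1/\delta$ in both norms, and within a factor 9 in the maximum norm for every $\delta\le1/4$. The exact lower-order terms for general weights are not determined here.
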